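\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\pr}[1]{\mathsf{#1}}
\newcommand{\emp}{\pr{emp}}
\newcommand{\Mod}{\mathrm{Mod}(\Delta,\pr{A})}
\newcommand{\Twb}{\mathsf{Twb}[\Delta,\pr{A}]}
\newcommand{\Mso}{\mathsf{Mso}[\Delta,\pr{A},\varphi]}
\newcommand{\B}{\mathcal{B}}
\newcommand{\SLR}{\textsf{SLR}}
\newcommand{\SL}{\textsf{SL}}
\newcommand{\MSO}{\textsf{MSO}}
\newcommand{\FO}{\textsf{FO}}
\newcommand{\EXP}{\textsf{EXP}}
\newcommand{\NEXP}{\textsf{NEXP}}
\newcommand{\coNEXP}{\textsf{co-NEXP}}

\begin{document}

\title{A Decidability Dichotomy for the Theories of Inductive
  Predicates in Separation Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We consider sets of relational structures, such as heaps and network
topologies, defined by arbitrary inductive predicates in the Separation
Logic of Relations. We prove that each such set has either a decidable
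monadic second-order theory or an undecidable first-order theory, and
that the first case holds exactly when the set has bounded treewidth.
Deciding which case holds is \coNEXP-complete over a fixed signature,
and \EXP-complete for heaps. The decidable case is not an instance of
Courcelle's theorem, because the sets need not be context-free. The
proofs build on the method by which Bozga, Bueri and Iosif decide degree
boundedness, namely a search for cycles among predicates annotated with
base tuples.
\end{abstract}

\section{Introduction}

Programs that update linked data, or that rewire a running network, are
commonly verified using assertions written in Separation Logic
\cite{Rey02} or one of its relatives \cite{ABIK22}. An assertion
describes an infinite family of heaps or topologies by means of
user-defined inductive predicates. One then wants to know whether all
members of the family are, e.g., connected, acyclic or 3-colourable. The
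usual languages for such properties are first-order (\FO) and monadic
second-order (\MSO) logic.

This paper determines the predicates for which these questions can be
answered by an algorithm. We work in the Separation Logic of Relations
(\SLR) \cite{IZ23}, which contains the symbolic heap fragment of
Separation Logic (\SL), and we put no restriction on the rules. The
difficulty is \emph{aliasing}. An unfolding of the rules is tree-like,
but any two of its variables may denote the same element unless a
separating conjunction or a disequality forbids it. Such aliases can
produce arbitrary graphs.

It is known to be decidable whether the models of an \SLR\ predicate
have bounded treewidth \cite{BBIZ23}. To our knowledge, two questions
have remained open: what is the complexity of this problem, and does a
positive answer make the \MSO\ theory of the models decidable? We settle
both, by the following results:
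\begin{enumerate}
\item Treewidth boundedness is \coNEXP-complete, already for one binary
  relation (Thm.~\ref{thm:complexity}), and \EXP-complete for heaps
  (Thm.~\ref{thm:heaps}). A finite bound is at most doubly exponential,
  and this cannot be improved.
\item If the treewidth is unbounded, even the \FO\ theory of the models
  is undecidable (Thm.~\ref{thm:fo}).
\item If the treewidth is bounded, the \MSO\ theory of the models is
  decidable, uniformly in the rules (Thm.~\ref{thm:mso}).
\end{enumerate}

Our starting point is the algorithm of Bozga, Bueri and Iosif
\cite{BBI22} for \emph{degree} boundedness. It annotates each predicate
with a \emph{base tuple}, which records the resources that an unfolding
places on the parameters. Cycles among annotated predicates can then be
iterated without losing satisfiability, and an extra parameter tracks an
element whose degree grows along a cycle. We use extra parameters to
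track up to four connected elements created by a cycle, together with
the resources placed on them. These resources tell which elements can be
aliased. The treewidth is unbounded exactly when the cycles supply
pieces that can be aliased into a connected graph with more edges than
vertices. The three results are derived from this criterion.

\subsection{Motivating Example}\label{sec:example}

Let $\pr{d}$ be a unary and $\pr{a},\pr{b}$ be binary relation symbols,
and consider the rules:
\begin{align*}
\pr{List}(x) &\leftarrow \emp \mid \exists y\exists y' .~
  \pr{d}(x) * \pr{a}(x,y) * \pr{b}(x,y') * \pr{List}(y)\\
\pr{Pool}() &\leftarrow \emp \mid \exists x\exists y\exists x'\exists y' .~
  \pr{d}(x) * \pr{a}(x,y) * \pr{d}(x') * \pr{b}(x',y') * \pr{Pool}()
\end{align*}
Two variables that carry $\pr{d}$ cannot be aliased, because $*$ forbids
a repeated fact. The other variables are \emph{dangling} and may point
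anywhere.

The predicate $\pr{List}$ describes a list whose cells have one dangling
pointer each. Aiming these pointers at other cells folds the list into a
square grid. The reason is that two iterations of the rule create a
connected piece with two dangling pointers.

The predicate $\pr{Pool}$ also creates many dangling pointers, but each
connected piece has only one. Its models are the graphs of out-degree at
most one with equally many $\pr{a}$- and $\pr{b}$-edges, so they have
treewidth at most two. However, their shape is unrelated to the shape of
the unfolding, which only imposes a count. We show that this set is
neither context-free nor \MSO-definable (Prop.~\ref{prop:not-cf}), so
the classical decision procedures do not apply to it.

\subsection{Related Work}

Iosif, Rogalewicz and Simacek \cite{IRS13} translate \SL\ predicates
into \MSO\ over graphs of bounded treewidth, under three syntactic
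conditions. One of these, \emph{establishment}, excludes dangling
pointers, and entailment between predicates becomes undecidable without
it \cite{EIP22}. A syntactic fragment of \SLR\ with a similar
translation is given in \cite{BIZ24}. Such conditions are sufficient for
a decidable \MSO\ theory, whereas ours is also necessary.

Treewidth boundedness for \SLR\ was posed by Iosif and Zuleger
\cite{IZ22} and proved decidable by Bozga, Bueri, Iosif and Zuleger
\cite{BBIZ23}, which is the closest work to ours. From it we take the
view of models as fusions of unfoldings, the use of colours to control
fusion, and the attention to persistent parameters. Its criterion
concerns iterable substructures that connect three elements. We prove a
different criterion from scratch, in a form that has exponential-size
witnesses.

The introduction of \cite{BBIZ23} presents boundedness as the test for a
decidable \MSO\ theory, by appeal to the theorems of Courcelle
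\cite{Cou90} and Seese \cite{See91}. Courcelle's theorem needs a set
that is context-free or \MSO-definable. Bozga, Iosif and Zuleger
\cite{BIZ25} obtain context-freeness, hence decidability, in a related
setting: the closure of a context-free set under fusion, when this
closure has bounded treewidth. By Prop.~\ref{prop:not-cf}, that route is
not available for \SLR, and we know of no earlier proof of
Thm.~\ref{thm:mso}. Seese's theorem concerns \MSO\ with quantification
over edges; for our sets, Thm.~\ref{thm:fo} strengthens it to \FO.

The base tuples of \cite{BBI22} extend the base pairs of Brotherston et
al.\ \cite{BFNG14}. Refining predicates by finite summaries is also the
method of \cite{JKMNZ17}. The rearrangement in Lemma~\ref{lem:count} is
the argument behind Esparza's description of Parikh images \cite{Esp97}.

\section{Definitions}

We write $[i,j]$ for $\{i,\ldots,j\}$ and $|X|$ for the cardinality of
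$X$. \emph{Exponential} means $2^{\mathrm{poly}(n)}$, where $n$ is the
size of the input.

\subsection{Structures}

We fix a finite signature of relation symbols of positive arities and a
countably infinite universe. A \emph{fact} is an expression
$\pr{r}(u_1,\ldots,u_k)$ over elements of the universe. A
\emph{structure} is a finite set of facts. Its domain, over which
\FO\ and \MSO\ formulae are interpreted, consists of the elements that
occur in these facts. The \emph{Gaifman graph} joins two distinct
elements if they occur in a common fact. Treewidth, minors and
connectivity of a structure refer to this graph.

A graph with $n$ vertices and treewidth less than $w$ has at most $wn$
edges, and can be ordered so that each vertex has fewer than $w$ earlier
neighbours. Gluing graphs at single vertices, along a forest, does not
raise their maximal treewidth.

\begin{definition}
A \emph{bicycle} is a connected multigraph that has one more edge than
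vertices and no vertex of degree less than two.
\end{definition}
A bicycle consists either of three paths between two vertices, or of two
cycles that share a vertex, or of two cycles joined by a path. Its
degrees are at most four. Every multigraph with more edges than vertices
contains a bicycle. Thus a multigraph contains no bicycle if and only if
each of its connected components has at most one cycle.

\subsection{Separation Logic of Relations}

The formulae of \SLR\ are given by the following syntax, where $\pr{r}$
is a relation symbol and $\pr{B}$ is a \emph{predicate}:
\[\phi := \emp \mid x=y \mid x\neq y \mid \pr{r}(x_1,\ldots,x_k) \mid
  \pr{B}(x_1,\ldots,x_k) \mid \phi*\phi \mid \exists x.~\phi\]
A \emph{set of inductive definitions} (SID) $\Delta$ is a finite set of
rules $\pr{B}(x_1,\ldots,x_k)\leftarrow\phi$. The \emph{parameters}
$x_1,\ldots,x_k$ are distinct and include the free variables of $\phi$,
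which we assume to be in prenex form. Alternative bodies are separated
by $\mid$.

Given values for the variables, $\emp$ and the true (dis-)equalities
hold in the empty structure only. A relation atom holds in the structure
consisting of that one fact. The formula $\phi_1*\phi_2$ holds in the
unions of a model of $\phi_1$ and a model of $\phi_2$ that have no fact
in common. Quantifiers range over the universe, and predicates denote
the least solution of $\Delta$. We write $\Mod$ for the set of models of
$\exists x_1\ldots\exists x_k.~\pr{A}(x_1,\ldots,x_k)$.

\subsection{Separation Logic}

The symbolic heap fragment of \SL, with a fixed number
$\mathfrak{K}\geq2$ of record fields, is a special case. The atom
$x\mapsto(y_1,\ldots,y_{\mathfrak{K}})$ abbreviates
$\pr{alloc}(x)*\pr{pt}(x,y_1,\ldots,y_{\mathfrak{K}})$. An
\emph{\SL\ SID} uses relation atoms in this form only.

\subsection{Decision Problems}

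\begin{definition}
For a SID $\Delta$, a predicate $\pr{A}$ and an \MSO\ sentence
$\varphi$, we study the following problems:
\begin{enumerate}
\item $\Twb$: is the treewidth of the structures in $\Mod$ bounded?
\item $\Mso$: does some structure in $\Mod$ satisfy $\varphi$?
\end{enumerate}
\end{definition}
The \MSO\ (resp.\ \FO) \emph{theory} of $\Mod$ is the set of
\MSO\ (resp.\ \FO) sentences that hold in all its members. Deciding the
theory amounts to solving the second problem for negated sentences.

\section{Base Tuples}

This section prepares the SID so that every unfolding is satisfiable. A
SID is \emph{plain} if it has no equalities, no disequality $x\neq x$
and no predicate atom with a repeated argument.

A \emph{derivation} of $\pr{B}$ in a plain SID is a finite tree $t$
labelled with rules. The root defines $\pr{B}$, and each node has, for
each of its predicate atoms, one child that defines that predicate. Give
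each node its own copy of the variables, and identify the parameters of
each child with the arguments of the corresponding atom. This yields the
\emph{elements}, \emph{facts} and \emph{disequalities} of $t$. Distinct
variables of a node are distinct elements, and the nodes in which an
element occurs are connected. Hence, if each rule has at most $w$
variables, the Gaifman graph of $t$ has treewidth less than $w$, even
with the disequalities added as edges.

\begin{definition}
A \emph{fusion} of $t$ is an equivalence $\approx$ on its elements that
identifies neither two occurrences of facts, nor the two sides of a
disequality. The quotient structure is denoted $t/{\approx}$. The
\emph{base tuple} of $t$ is the set of its facts whose arguments are all
parameters of the root.
\end{definition}

\begin{lemma}\label{lem:nf}
From $\Delta$ and $\pr{A}$ one can compute, in exponential time, a plain
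SID $\Gamma$, a nullary predicate $\pr{S}$ and an integer $w\geq2$ of
polynomial value, such that:
\begin{enumerate}
\item each rule has at most $w$ variables and $w$ predicate atoms,
\item each predicate of $\Gamma$ occurs in some derivation of $\pr{S}$,
  and no such derivation contains a fact twice,
\item up to isomorphism, $\Mod$ is the set of structures $t/{\approx}$,
  where $t$ is a derivation of $\pr{S}$ and $\approx$ is a fusion of $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Add the rule $\pr{S}\leftarrow\exists\vec{x}.~\pr{A}(\vec{x})$. We first
eliminate equalities, as in \cite{IZ23,BBIZ23}. For each predicate
$\pr{B}$ and equivalence $\varepsilon$ on its parameters, introduce
$\pr{B}_\varepsilon$, with one parameter per class. For each rule, take
each equivalence on its variables that contains its equalities and
separates the sides of its disequalities. Merge equivalent variables,
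drop the equalities, and index the head and the predicate atoms by the
induced equivalences. Each new rule is an instance of an old one.
Conversely, each application of an old rule is covered by the
equivalence of having equal values. So the models are preserved, and the
SID is plain. Unfolding the semantics gives point (3).

Next, annotate the predicates with base tuples. Consider a rule and base
tuples $\mathfrak{t}_1,\ldots,\mathfrak{t}_h$ for its predicate atoms,
written over the arguments of these atoms. If the relation atoms of the
rule and the facts of $\mathfrak{t}_1,\ldots,\mathfrak{t}_h$ are
pairwise distinct, create an annotated rule. Its head is annotated with
those among them that mention only parameters. A fact that occurs in two
child subtrees, or in a node and a child subtree, belongs to the base
tuple of each subtree concerned. By induction, the annotated derivations
are exactly the derivations without repeated facts. The others have no
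fusion. Finally, remove the predicates that occur in no derivation of
$\pr{S}$. Since the signature is fixed, there are polynomially many
facts over $w$ variables, so all steps take exponential time. \qed
\end{proof}

From now on we fix $\Gamma$, $\pr{S}$ and $w$, and derivations are
derivations of $\pr{S}$ unless stated otherwise. Let $L$ be the number
of predicates of $\Gamma$, and let $z=2w(w+1)^L$.

A cycle among the annotated predicates, with its side branches
completed, is called a loop. Formally, a \emph{loop} on $\pr{B}$ is
defined like a derivation of $\pr{B}$, except that exactly one predicate
atom, the \emph{hole}, has no child, and the predicate of this atom is
$\pr{B}$. The parameters $x_1,\ldots,x_k$ of the loop are those of its
root. An element is \emph{inner} if it is neither a parameter nor an
argument of the hole. Loops on $\pr{B}$ can be composed, and inserted
above any node that defines $\pr{B}$. An inner element then occurs only
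in its own copy of the loop.

A loop is \emph{idempotent} if each parameter that is an argument of the
hole has the same position there. Such parameters are
\emph{persistent}. Passing parameters to the hole is a partial injection
on $[1,k]$, hence every loop has an idempotent power.

\begin{lemma}\label{lem:loops}
Every derivation has a set $Z$ of at most $z$ elements and a family of
disjoint loops, with parameters in $Z$, such that each connected set of
elements outside $Z$ consists of inner elements of one of these loops.
\end{lemma}
\begin{proof}
Starting at a node $v$, initially the root, choose a lowest node $v'$ in
the subtree of $v$ that defines the same predicate as $v$. If $v'\neq
v$, the nodes of the subtree of $v$ that are not in the subtree of $v'$
form a loop. Call $v'$ a \emph{skeleton} node and continue with its
children. The skeleton nodes on a branch define distinct predicates, so
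there are at most $(w+1)^L$ skeleton nodes. Let $Z$ consist of their
variables and of the parameters of the loops. Every other element is an
inner element of a loop, and all facts containing it lie in that loop.
\qed
\end{proof}

\section{Treewidth Boundedness}

We reduce the complement of $\Twb$ to the existence of a finite
arrangement of loops, and then bound the size of this arrangement.

\begin{definition}
The \emph{colour} of an inner element $u$ of a loop is the set of facts
of the loop that contain $u$ and otherwise only parameters, with $u$
replaced by a placeholder $\Box$. A tuple $(C_1,\ldots,C_d)$, where
$d\in[2,4]$, is a \emph{profile} of $\pr{B}$ if some loop on $\pr{B}$
has a connected set of inner elements (the \emph{piece}) containing
distinct elements (the \emph{ports}) of colours $C_1,\ldots,C_d$.
\end{definition}
For a node $v$ of a derivation $t$, we obtain $C[v]$ from a colour $C$
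by replacing each $x_j$ with the element of $t$ that is the $j$-th
parameter of $v$.

\begin{definition}\label{def:witness}
A \emph{witness} consists of a derivation $t$ and a bicycle $H$, which
is bipartite between \emph{piece vertices} and \emph{junctions}. Each
piece vertex $p$ is labelled with a node $v_p$ of $t$ and with a profile
of the predicate defined at $v_p$, having one colour $C_e$ for each edge
$e$ at $p$. Whenever distinct edges $e,e'$ join the same junction to $p$
and $p'$, we require $C_e[v_p]\cap C_{e'}[v_{p'}]=\emptyset$.
\end{definition}

\paragraph{From Models to Witnesses.}
Let $\approx$ be a fusion of $t$ and let $\Pi$ be a set of its classes.
These classes and their elements are called \emph{pinned}. The
\emph{incidence graph} is a bipartite multigraph whose vertices are the
unpinned classes and the connected components of the Gaifman graph of
$t$ restricted to unpinned elements. Each unpinned element is an edge
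between its component and its class. We call $(t,\approx,\Pi)$ a
\emph{presentation} if the incidence graph contains no bicycle.

\begin{lemma}\label{lem:present}
If there is no witness, then every fusion $\approx$ of a derivation $t$
extends to a presentation with at most $z$ pinned classes, and
$t/{\approx}$ has treewidth at most $z+w$.
\end{lemma}
\begin{proof}
Pin the classes that meet the set $Z$ of Lemma~\ref{lem:loops}. Suppose
that the incidence graph contains a bicycle $H$. Each component $p$ in
$H$ is a piece of a loop of $t$. Take the root of this loop as $v_p$ and
the edges of $H$ at $p$ as ports. Two edges at a class are distinct
elements $u\approx u'$. If their instantiated colours had a common
member, then replacing $\Box$ in it by $u$ and by $u'$ would give two
distinct facts of $t$ identified by $\approx$. Hence these colours are
disjoint and we have a witness, a contradiction.

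Delete the pinned classes from the Gaifman graph of $t/{\approx}$, and
delete one class from each cycle of the incidence graph. What remains is
glued, at single vertices and along a forest, from graphs of treewidth
less than $w$. The second deletion removes at most one vertex per
connected component, so the bound follows. \qed
\end{proof}

\paragraph{From Witnesses to Models.}
Fix a witness $(t,H)$. A \emph{lift} is a finite simple graph $G$
without cycles of length at most four, with an incidence-preserving map
of its vertices and edges to those of $H$ that is injective on the edges
at each vertex. A vertex of $G$ is a piece vertex or a junction
according to its image.

\begin{lemma}\label{lem:lift}
There is a constant $\ell_0$ with the following property. Given a graph
of degree at most three and integers $n_e\geq6$ for its edges, one can
obtain a lift by replacing each edge $e$ with a path whose length lies
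in $[n_e,n_e+\ell_0]$.
\end{lemma}
\begin{proof}
Call a walk \emph{reduced} if it never immediately reverses an edge. In
each of the three kinds of bicycle, every directed edge can be reached
from every other by a reduced walk, of length at most some $\ell_0$. Map
all vertices of the given graph to one vertex $b$ of $H$ of degree at
least three. At each vertex, assign distinct edges at $b$ to the
incident edges. For an edge $e$, leave $b$ by the edge assigned at one
end, make $n_e$ steps of a reduced walk, and continue it so as to enter
$b$ by the edge assigned at the other end. Subdivide $e$ according to
this walk. \qed
\end{proof}

\begin{lemma}\label{lem:pump}
There are constants $\kappa,\omega$ with the following property. For
each lift $G$ and each $D\geq1$, there are a derivation $t'$, a set $W$
of at most $\omega$ elements and, for each piece vertex $p$ of $G$, a
connected set $K_p$ of at most $\kappa$ elements outside $W$, with
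distinct ports for the edges at $p$, such that:
\begin{enumerate}
\item the sets $K_p$ are at pairwise distance greater than $D$ in the
  Gaifman graph of $t'$ with $W$ deleted,
\item identifying, for each junction of $G$, the ports of its edges is a
  fusion of $t'$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each piece vertex $p$ of $H$, fix a loop that realizes its profile.
Replace the loop by an idempotent power, keeping the piece in the first
factor; the colours do not change. Insert above $v_p$ a \emph{block} of
many copies of this loop, stacking blocks at the same node. This gives
$t'$. Let $W$ consist of the elements that occur in the original nodes,
or as parameters or hole arguments of a whole block. Its size is bounded
independently of the number of copies. An element outside $W$ occurs in
at most two consecutive copies of one block.

For each piece vertex $p$ of $G$, choose a copy in the block of its
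image, neither the first nor the last, and let $K_p$ be the piece of
this copy. Leaving $D$ unused copies between chosen ones gives (1).

For (2), we make two observations. First, an element shared by two
chosen copies passes through a neighbouring copy of each, so it is a
persistent parameter of both. Second, a block passes parameters only to
their own positions, so deleting the blocks preserves the equalities
between parameters. That is, if a persistent parameter $x_j$ of a block
at $v$ equals a persistent parameter $x_{j'}$ of a block at $v'$, then
the $j$-th parameter of $v$ equals the $j'$-th parameter of $v'$ in $t$.

Distinct ports of one junction are inner elements of different copies,
so no disequality relates them. Suppose that two facts
$\alpha\neq\alpha'$ are identified. At some position they carry ports
$u\neq u'$ of one junction, which belong to piece vertices $p\neq p'$.
Then $\alpha$ and $\alpha'$ lie in the copies of $p$ and $p'$. At any
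position where they differ, they carry the ports of a junction adjacent
to both $p$ and $p'$. These are again $u$ and $u'$, since $G$ has no
cycle of length four. At any other position they carry a shared
persistent parameter. By the second observation, the colours of $u$ and
$u'$, instantiated in $t$, intersect. This contradicts
Def.~\ref{def:witness}. \qed
\end{proof}

\begin{theorem}\label{thm:criterion}
If there is no witness, every structure in $\Mod$ has treewidth at most
$z+w$. If there is a witness, every graph is a minor of some structure
in $\Mod$.
\end{theorem}
\begin{proof}
The first claim is Lemma~\ref{lem:present}. For the second, it suffices
to consider graphs of degree at most three. Subdivide such a graph by
Lemma~\ref{lem:lift} and apply Lemma~\ref{lem:pump}. In the quotient,
the sets $K_p$ are connected and meet exactly at the junctions. A vertex
of the given graph is therefore represented by a piece or a junction,
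and its edges by disjoint chains of pieces. \qed
\end{proof}

\paragraph{Complexity.}
Loops can be very large, but their profiles are computed by a fixpoint
iteration, in which the ports and the parameters of the loop act as
extra parameters.

\begin{lemma}\label{lem:profiles}
The profiles of all predicates are computable in exponential time.
\end{lemma}
\begin{proof}
Fix $\pr{B}$ and $d$. Label each element of a loop on $\pr{B}$ by one of
$x_1,\ldots,x_k$ (the parameters), $u_1,\ldots,u_d$ (the ports),
\emph{in} (the rest of the piece) or \emph{out}. The \emph{summary} of a
labelled subtree records:
\begin{itemize}
\item its predicate, the labels of its parameters, and whether it
  contains the hole,
\item the labels $u_i$ used on its other elements,
\item its facts whose arguments all have labels $x_j$ or $u_i$, written
  with these labels,
\item the partition of its parameters in the piece into connected
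  classes, and the number of connected components of the piece that
  contain none of its parameters.
\end{itemize}
Discard a subtree if it has two holes, a hole argument in the piece, a
label $x_j$ on a non-parameter, two elements with the same label $u_i$,
or two components of the last kind. The summary of a subtree is
determined by its first rule, the labels of that rule's variables and
the summaries of the children. There are exponentially many such
combinations, so the least fixpoint is reached in exponential time. The
profiles are read off the summaries for $\pr{B}$ that contain the hole,
have parameters labelled $x_1,\ldots,x_k$, use all port labels and have
exactly one component. \qed
\end{proof}

We use the following theorem of Frankl \cite{Fra82}. Let $X_i,Y_i$, for
$i\in[1,m]$, be sets of size at most $c$, such that
$X_i\cap Y_i=\emptyset$ for all $i$ and $X_i\cap Y_j\neq\emptyset$ for
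all $i<j$. Then $m\leq\binom{2c}{c}$.

\begin{lemma}\label{lem:small}
If there is a witness, then there is one in which $H$, and the union of
the paths from the root of $t$ to the nodes $v_p$, have exponential
size.
\end{lemma}
\begin{proof}
Let $c$ be a polynomial bound on the size of colours, and take a witness
with $H$ smallest. The vertices of $H$ of degree two form at most three
paths. On one such path, list the junctions in order. Let $X_i$ and
$Y_i$ be the instantiated colours of the edges that enter and leave the
$i$-th junction. Then $X_i\cap Y_i=\emptyset$. If
$X_i\cap Y_j=\emptyset$ for some $i<j$, we can merge the two junctions
and delete everything between them, which gives a smaller witness. By
Frankl's theorem, the path has at most $4^c$ junctions.

Consider the subtree of $t$ spanned by the root and the nodes $v_p$. Its
root, its branching nodes and the nodes $v_p$ cut it into $O(|H|)$
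paths. To each node inside such a path, associate its predicate and the
partial map from its parameters to the equal variables of the top node
of the path. If two nodes get the same data, replace the subtree of the
upper one by the subtree of the lower one. This preserves the equalities
and disequalities among the parameters of the nodes $v_p$, as elements
of the derivation. Hence each path can be shortened to at most
$L(w+1)^w$ interior nodes. \qed
\end{proof}

\begin{theorem}\label{thm:complexity}
$\Twb$ is \coNEXP-complete, over every fixed signature that has a symbol
of arity at least two.
\end{theorem}
\begin{proof}
\emph{Membership.} Compute $\Gamma$ and the profiles. Guess $H$ and the
part of $t$ bounded in Lemma~\ref{lem:small}, and check
Def.~\ref{def:witness}. The rest of $t$ is not needed, since every
predicate of $\Gamma$ has a derivation and side branches identify no
elements. By Thm.~\ref{thm:criterion}, unboundedness is in \NEXP.

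\emph{Hardness.} We use one binary symbol $\pr{r}$; for a larger arity,
repeat the last argument. A circuit $C(i,b,j)$, with
$i,j\in[0,2^n-1]$ and $b\in\{0,1\}$, describes the CNF formula whose
clause $j$ contains the literal ``variable $i$ has value $b$'' if and
only if $C(i,b,j)=1$. Satisfiability of formulae given in this way is
\NEXP-complete \cite{PY86,Pap94}. We build a SID whose treewidth is
unbounded if and only if the formula is satisfiable.

The \emph{global} variables $g_0,g_1,h_0,h_1$ and $p_{k,0},p_{k,1}$, for
$k\in[0,n]$, are quantified in the rule for $\pr{A}$ and passed silently
to all predicates. A bit is a variable equal to $g_0$ or $g_1$. A
circuit is evaluated by quantifying one variable per gate and using a
predicate with one rule for each row of the gate's truth table. We put
such tests in square brackets. For an $(n+1)$-bit number $\vec{j}$, let:
\begin{align*}
\pr{M}(u,x,p,p') &\leftarrow x=g_0*\pr{r}(u,p) \mid x=g_1*\pr{r}(u,p')\\
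\mathit{in}(u,\vec{j}) &= \pr{r}(u,h_0)*\pr{M}(u,j_0,p_{0,0},p_{0,1})
  *\cdots*\pr{M}(u,j_n,p_{n,0},p_{n,1})\\
\mathit{out}(u,\vec{j}) &= \pr{r}(u,h_1)*\pr{M}(u,j_0,p_{0,1},p_{0,0})
  *\cdots*\pr{M}(u,j_n,p_{n,1},p_{n,0})
\end{align*}
We call $u$ an \emph{input}, resp.\ an \emph{output}, of index
$\vec{j}$. Two inputs cannot have the same value, and neither can two
outputs, nor an input and an output of different indices, because a fact
would be repeated. The remaining rules are, for $k<n$:
\begin{align*}
\pr{A} &\leftarrow \exists\,\text{globals}.~ g_0\neq g_1*\pr{V}_0*\pr{E}\\
\pr{V}_k(\vec{i}) &\leftarrow \pr{V}_{k+1}(\vec{i},g_0)*\pr{V}_{k+1}(\vec{i},g_1)
  \qquad\quad
  \pr{V}_n(\vec{i}) \leftarrow \pr{F}(\vec{i},g_0)\mid\pr{F}(\vec{i},g_1)\\
\pr{F}(\vec{i},b) &\leftarrow \emp \mid \exists\vec{j}\,\vec{j}'uv.~
  [\vec{j}<2^n,~ C(\vec{i},b,\vec{j})=1,~\vec{j}'=\vec{j}+1]\\
 &\hspace{28mm} *\mathit{in}(u,\vec{j})*\pr{r}(u,v)*\mathit{out}(v,\vec{j}')*\pr{F}(\vec{i},b)\\
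\pr{E} &\leftarrow \emp \mid \exists uvv'.~\pr{r}(u,v)*\pr{r}(u,v')
  *\mathit{out}(u,0)*\mathit{out}(v,0)*\mathit{out}(v',0)*\pr{E}\\
\pr{E} &\leftarrow \exists uvv'.~\pr{r}(u,v)*\pr{r}(u,v')
  *\mathit{in}(u,2^n)*\mathit{in}(v,2^n)*\mathit{in}(v',2^n)*\pr{E}
\end{align*}
An unfolding chooses one value for each variable $i$. It then creates
any number of \emph{$j$-links}, from an input of index $j$ to an output
of index $j+1$, for each clause $j$ that these values satisfy. It also
creates any number of \emph{sources}, with three outputs of index $0$,
and of \emph{sinks}, with three inputs of index $2^n$.

Suppose that the formula is satisfiable, and take a bipartite graph of
degree at most three. Represent the vertices on one side by sources, the
others by sinks, and each edge by a chain of one $j$-link for each $j$.
Identify each output with the next input, and keep all other elements
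distinct. No fact is repeated, so we obtain a model that has the graph
as a minor. Such graphs have unbounded treewidth.

Suppose that the formula is unsatisfiable. Then each model lacks
$j$-links for some $j$. Each value is shared by at most one input and
one output, of the same index. So no chain of links leads from a source
to a sink. The sources, sinks and links therefore assemble into paths,
and into single sources or sinks with pendant paths. Deleting the values
of the $2n+6$ globals leaves a forest, so the treewidth is at most
$2n+7$. \qed
\end{proof}

\begin{example}
The bound $z+w$ is doubly exponential, and this is unavoidable. With
numbers encoded as above, consider the rules:
\[\pr{C}(\vec{j})\leftarrow
  \exists\vec{j}'.~[\vec{j}<2^n,~\vec{j}'=\vec{j}+1]*\pr{C}(\vec{j}')*\pr{C}(\vec{j}')
  \mid \exists uv.~[\vec{j}=2^n]*\pr{r}(u,v)\]
The models of $\pr{C}(0)$ are all directed graphs with exactly $2^{2^n}$
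edges. Their treewidth is bounded, but some of them contain cliques of
doubly exponential size. \hfill$\blacksquare$
\end{example}

For heaps, the criterion takes a simpler form. An inner element $u$ of a
loop is \emph{dangling} if the loop does not contain $\pr{alloc}(u)$.

\begin{theorem}\label{thm:heaps}
For an \SL\ SID, the treewidth is unbounded if and only if some loop of
$\Gamma$ has a connected set of inner elements containing two dangling
ones. For such SIDs, $\Twb$ is \EXP-complete.
\end{theorem}
\begin{proof}
Suppose that there is no such loop. In a witness, each piece vertex has
at most one edge whose colour lacks $\pr{alloc}(\Box)$, and each
junction has at most one edge whose colour contains it. Then $H$ has no
more edges than vertices, so there is no witness.

Conversely, let $\lambda$ be such a loop, without loss of generality
idempotent. Consider the two dangling elements in the second factor of
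$\lambda\lambda$. A fact in the colour of one of them has the form
$\pr{pt}(x,\ldots)$, where $x$ is a parameter of $\lambda\lambda$. Then
$x$ is persistent and $\pr{alloc}(x)$ occurs in both factors, contrary
to Lemma~\ref{lem:nf}. Hence $(\emptyset,\emptyset)$ is a profile. Two
junctions joined by three piece vertices with this profile form a
witness.

The condition is checked in exponential time by
Lemma~\ref{lem:profiles}. Satisfiability of \SL\ predicates is
\EXP-hard, even without points-to atoms \cite{BFNG14,BBI22}. Given such
a predicate $\pr{B}$, add
$\pr{A}\leftarrow\exists\vec{x}.~\pr{B}(\vec{x})*\pr{G}$ and
$\pr{G}\leftarrow\emp\mid\exists x\vec{y}.~x\mapsto(\vec{y})*\pr{G}$.
Since $\mathfrak{K}\geq2$, the treewidth is unbounded if and only if
$\pr{B}$ is satisfiable. \qed
\end{proof}

\section{First-Order Theories}

We show that a witness allows one to interpret all graphs of degree at
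most three. An \FO\ formula must distinguish the pieces that we use from
the rest of the model. We therefore mark each vertex by a small subgraph
of treewidth at least $w$, which cannot occur in a derivation.

\begin{theorem}\label{thm:fo}
If $\Mod$ has unbounded treewidth, its \FO\ theory is undecidable.
\end{theorem}
\begin{proof}
Fix a witness, and a wall $Q$ of treewidth at least $w$. Given a graph
$G_0$ of degree at most three, take a copy $Q_a$ of $Q$ for each vertex
$a$. For each edge $\{a,b\}$, add a \emph{connecting} edge between
unused vertices of degree two of $Q_a$ and $Q_b$. Let $G$ be the lift
given by Lemma~\ref{lem:lift}, with $n_e=6$ inside the walls and
$n_e=\ell$ for the connecting edges. We keep the name $Q_a$ for the
subdivided wall. Apply Lemma~\ref{lem:pump} with distance $D$, and let
$N$ be the Gaifman graph of the quotient with $W$ deleted. We identify
each junction with the element of $N$ formed by its ports.

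Let $U_a$ be the union of the sets $K_p$, for $p$ in or adjacent to
$Q_a$. It is connected, has $Q$ as a minor, and has at most $\rho$
elements, for a constant $\rho$ independent of $\ell$, $D$ and $G_0$.
Set $\ell=20\rho$, $\ell'=\kappa(\ell+\ell_0)$ and $D=\ell'+5\rho$. By
Lemma~\ref{lem:pump}(1), a short path can pass from one piece to another
only through a junction:
\begin{quote}
($\dagger$) A path in $N$ of length $n\leq D$ from $K_p$ to $K_{p'}$
yields a walk in $G$ from $p$ to $p'$, of length at most $2n+2$, whose
junctions all lie on the path.
\end{quote}

Call an element of $N$ \emph{marked} if it lies in a connected set $Y$
of at most $\rho$ elements that induces a subgraph of treewidth at least
$w$. All elements of $U_a$ are marked. Conversely, we claim that each
such $Y$ meets some $U_a$. The preimage of $Y$ in $t'$ has at most
$3\rho$ elements. Each of its connected components has treewidth less
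than $w$ and meets at most one $K_p$. These components cannot be glued
along a forest, so there is a closed trail in $G$, of length at most
$2\rho$, whose junctions lie in $Y$. Since $\ell>2\rho$, the trail lies
within some $Q_a$, which proves the claim.

Thus each marked element is joined to some $U_a$ by a path of at most
$\rho$ marked elements. Call $a$ its \emph{owner}. By ($\dagger$),
distinct sets $U_a$ are at distance greater than $5\rho$. Hence owners
are unique, and two marked elements have the same owner if and only if
their distance is at most $3\rho$.

Next, vertices $a\neq b$ are adjacent in $G_0$ if and only if some path
of length at most $\ell'$ joins marked elements owned by $a$ and $b$,
and contains no marked element with a third owner. If they are adjacent,
the pieces along their connecting path contain such a path. Indeed, the
connecting path is at distance at least $\ell$ from every third wall, so
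($\dagger$) excludes a third owner. Conversely, extend such a path at
both ends to a path from $U_a$ to $U_b$, and apply ($\dagger$). If $a$
and $b$ are not adjacent, the walk visits a third wall $Q_c$. It then
passes a junction in or adjacent to $Q_c$. This junction belongs to
$U_c$ and lies on the path, a contradiction.

Being marked, having the same owner and having adjacent owners are thus
defined by fixed \FO\ formulae, with the elements of $W$ as parameters.
For an \FO\ sentence $\chi$ on graphs, let $\chi^*$ state that, for some
choice of at most $\omega$ parameters, these formulae define an
equivalence whose classes form a graph of degree at most three that
satisfies $\chi$. Then $\chi^*$ holds in some member of $\Mod$ if and
only if $\chi$ holds in some finite graph of degree at most three. The
latter problem is undecidable \cite{Wil94}. \qed
\end{proof}

\section{Monadic Second-Order Theories}

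This section solves $\Mso$ when there is no witness. We first show that
the models need not be \emph{context-free}, i.e., generated by a
hyperedge replacement grammar, with facts viewed as hyperedges.

\begin{proposition}\label{prop:not-cf}
The models of $\pr{Pool}$ (\S\ref{sec:example}) have treewidth at most
two, but form a set that is neither context-free nor \MSO-definable.
\end{proposition}
\begin{proof}
An \MSO-definable set of bounded treewidth is context-free \cite{CE12},
so suppose that a grammar generates the set. Let $h$ bound the size of
its rules and $k$ the arity of its nonterminals. By fixing one context
for each useful nonterminal, we see that the numbers of $\pr{a}$- and
$\pr{b}$-edges in any subderivation differ by at most a constant.

Consider the model made of a binary tree with $n$ nodes and a ternary
tree with $n$ nodes, in which sibling subtrees differ in size by at most
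one. Each node points to its parent, by an $\pr{a}$-edge in the first
tree and a $\pr{b}$-edge in the second, and the roots point to fresh
elements. A subtree at depth $i$ has $n/2^i$, resp.\ $n/3^i$, nodes, up
to an error of two. In a derivation of this model, descend always to the
child with the most $\pr{a}$-edges. For large $n$, we reach a
subderivation having between $n/(3h)$ and $n/2$ of them.

Identify each edge with its source. The subderivation shares at most $k$
elements with its context, so it separates at most $3k$ nodes from their
parents. Its number of $\pr{a}$-edges is therefore a signed sum of at
most $3k+1$ subtree sizes, and likewise for the $\pr{b}$-edges. Let
$R_m$ be the set of sums of $3k+1$ members of
$\{0\}\cup\{\pm m^{-i}\mid i\geq0\}$. This set is compact. Dividing by
$n$ and passing to a convergent subsequence, we find a point of
$R_2\cap R_3$ between $1/(3h)$ and $1/2$. But every point of
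$R_2\cap R_3$ is an integer. \qed
\end{proof}

Instead of generating the models, we reduce the existence of a suitable
fusion to an \MSO\ property of the derivation and a system of linear
equations. In the rest of this section, auxiliary structures may have
isolated elements. A \emph{pointed} structure has a distinguished
element $u$. \emph{Attaching} it to an element $v$ of another structure
means taking the disjoint union and adding a fact $f(u,v)$. We use the
following standard results \cite{Cou90,CE12,Mak04}:
\begin{description}
\item[(M1)] There are finitely many \MSO\ types of quantifier rank $q$,
  each defined by a computable formula. One can compute a representative
  of every type realized by a pointed structure of treewidth at most $w$.
\item[(M2)] There is a threshold $T\geq2$, computable from $q$ and the
  signature, with the following property. The type of a structure
  obtained from a (pointed) structure $K$ by attachments depends only on
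  $K$ and on the \emph{load} of each element, i.e., the vector that
  counts, up to $T$, the structures of each type attached to it.
\item[(M3)] \MSO\ properties translate back effectively along
  \MSO\ transductions, including copying and quotients by definable
  equivalences.
\item[(M4)] For a hyperedge replacement grammar and an \MSO\ formula
  $\chi(X_1,\ldots,X_n)$, the tuples $(|X_1|,\ldots,|X_n|)$ such that
  $\chi$ holds in some generated structure form an effectively
  semilinear set.
\end{description}

\paragraph{Encoding Presentations.}
Fix a bound on the number of pinned classes, and let $(t,\approx,\Pi)$
be a presentation, with the pinned classes numbered. The structure $\B$
has the unpinned elements as its domain. Each fact of $t$ with an
unpinned argument gives a fact of $\B$ on its unpinned arguments. The
new relation symbol records the old one, together with the positions and
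numbers of the pinned arguments. The remaining facts form one of
finitely many sets $I$ of facts over these numbers. We treat each $I$
separately.

On each cycle of the incidence graph, mark one element as \emph{cut},
move it into a class of its own, and mark another element of its former
class as \emph{target}. The incidence graph becomes a forest. Root each
tree at a component of $\B$. In each class, one element is the edge to
the parent; let $f$ map all other elements of the class to it. Elements
in the domain of $f$ are \emph{plugs}, and all others are
\emph{sockets}. Then:
\begin{itemize}
\item each component of $\B$ has at most one plug, and $f$ maps plugs to
  sockets,
\item following $f$ from component to component always leads to a
  \emph{root}, i.e., to a component without a plug.
\end{itemize}
A partial function with these properties is called a \emph{plugging}. It
arranges the components of $\B$ into trees. The \emph{subtree} of a plug
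$u$ consists of its component and everything below it, pointed at $u$.

Let $\approx_f$ be the equivalence generated by $f$ and by the pairs of
a cut and a target element in the same tree. It is \MSO-definable in
$(\B,f)$ and, for the plugging above, agrees with $\approx$. By (M3), we
can compute a sentence $\psi$ on $(\B,f)$ stating that:
\begin{itemize}
\item each tree has at most one cut and at most one target element,
\item $\approx_f$ identifies no two facts of $\B$,
\item the quotient by $\approx_f$, with the pinned classes and $I$
  restored, satisfies $\varphi$.
\end{itemize}
This sentence ignores the disequalities. Adding them to $\B$ could join
its components and create bicycles. We deal with them by bounding the
size of the classes.

\begin{lemma}\label{lem:classes}
Suppose that there is no witness. One can compute integers $z'$ and $s$
such that, if some member of $\Mod$ satisfies $\varphi$, then one such
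member has a presentation with at most $z'$ pinned classes, in which all
other classes have at most $s$ elements.
\end{lemma}
\begin{proof}
Start from a presentation given by Lemma~\ref{lem:present}, encoded by
$(\B,f)\models\psi$. Types have the rank of $\psi$, and the type of a
plug is that of its subtree. Each class consists of one socket that is
not cut, the plugs attached to it, and at most one cut element. Two
elements are \emph{rivals} if a disequality relates them. The graph of
rivals has treewidth less than $w$. Below, ``bounded'' means bounded by
a computable constant.

Consider each load $m$ that has an entry equal to $T$. If at most $3w$
sockets have load $m$, call them \emph{exceptional}. Otherwise, select
$3w+1$ of them as \emph{$m$-dumps}. At every socket that is not
exceptional, keep $T$ plugs of each type, or all of them if there are
fewer. Keep also each plug whose subtree contains a dump. This keeps a
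bounded number of plugs per socket. The other plugs at these sockets are
\emph{surplus}. The type of a surplus plug occurs twice at its socket,
so its subtree contains no cut or target element.

Let $X_0$ be the bounded set of non-surplus elements in the classes of
the dumps. Extend it to a set $X$ by repeatedly adding an element that
has more than $2w$ rivals in the current set. After $n\geq1$ additions,
the set spans more than $2wn$ and at most $w(|X_0|+n)$ pairs of rivals.
Hence $|X|\leq2|X_0|$.

Detach all surplus plugs outside $X$, and order them so that each has
fewer than $w$ earlier rivals. In this order, reattach each plug that
came from a socket of load $m$ to an $m$-dump whose class currently
contains none of its rivals. Such a dump exists, because the classes of
the dumps contain only elements of $X$ and earlier plugs, hence at most
$3w$ rivals of this plug. Let $f'$ be the result.

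The paths from the dumps to the roots are unchanged, so $f'$ is a
plugging. Computed with the old types, all loads are unchanged. By (M2)
and induction from the leaves of the new forest, all types are
unchanged, and $(\B,f')\models\psi$. The paths from cut and target
elements to the roots are unchanged too, so these elements are paired as
before. Thus the classes change only by the moves above, and none
contains two rivals. We obtain a presentation of a model that satisfies
$\varphi$.

Finally, pin the classes of the dumps and of the exceptional sockets.
Their number is bounded, and every other unpinned class consists of a
socket, kept plugs, elements of $X$ and at most one cut element. Pinning
creates no bicycle: a new bicycle would map onto a subgraph of the old
incidence graph with the same edges and no more vertices. \qed
\end{proof}

In such a presentation, any $n$ unpinned classes span at most $wsn$
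pairs of rivals. Hence the unpinned classes can be given \emph{tags}
from $[0,2ws]$ so that rivals get different tags. We now use the bound
$z'$ in the encoding, add the tags to $\B$ as unary relations, and add
to $\psi$ the requirement that $\approx_f$ relates only elements with
equal tags.

A \emph{decoration} of a derivation $t$ gives some elements a pin number
in $[1,z']$, gives the others a tag, and marks cut and target elements.
It determines $\B$. It is \emph{legal} if merging the elements with
equal pin numbers identifies neither two facts nor two rivals, the fully
pinned facts form the set $I$, and unpinned rivals have different tags.
Legality is an \MSO\ property of $t$, with the disequalities viewed as a
binary relation. By Lemma~\ref{lem:classes} and the choice of $\psi$:
\begin{quote}
($\ddagger$) Some member of $\Mod$ satisfies $\varphi$ if and only if,
for some $I$, some legally decorated derivation has a plugging $f$, with
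at most $s$ plugs per socket, such that $(\B,f)\models\psi$.
\end{quote}

\paragraph{Replacing Pluggings by Counts.}
Types now have the rank of the extended sentence $\psi$. Subtrees have
treewidth at most $w$, since the facts of $f$ are bridges, so we need
only the types that have a representative by (M1). A \emph{labelling} of
$\B$ selects some elements as plugs and assigns a type to each. To every
other element it assigns a list of at most $s$ types, its
\emph{demands}. For a union $K$ of components, $K^+$ is obtained from
$K$ by attaching a representative for each demand. The labelling is
\emph{consistent} if:
\begin{enumerate}
\item[(a)] each component has at most one plug,
\item[(b)] if $K$ is a component with plug $u$, then $K^+$, pointed at
  $u$, has the type assigned to $u$,
\item[(c)] $K^+\models\psi$, where $K$ is the union of the roots,
\item[(d)] the type of each plug is reachable from a type demanded in a
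  root, in the graph that has an edge $\theta\to\theta'$ whenever a
  component with a plug of type $\theta$ demands $\theta'$,
\item[(e)] for each type, the numbers of plugs and of demands are equal.
\end{enumerate}

\begin{lemma}\label{lem:count}
$\B$ has a plugging $f$, with at most $s$ plugs per socket, such that
$(\B,f)\models\psi$, if and only if $\B$ has a consistent labelling.
\end{lemma}
\begin{proof}
``$\Rightarrow$'' Label each plug with its type, and each socket with
the types of its plugs. Points (b) and (c) follow from (M2), and the
others are immediate.

``$\Leftarrow$'' Consider the ways of choosing a set of \emph{used}
components, including all roots, and of matching their plugs injectively
to demands of the same type in used components, so that every chain
leads to a root. Take one with the most used components. Every demand in
a used component is matched, since otherwise (e) provides an unused plug
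that can be attached to it. Hence the unused components satisfy (e)
among themselves.

Suppose that there are unused components, and form the graph of (d) from
them alone, on the types of their plugs. Every vertex has an incoming
edge. Choose a strongly connected component $\mathcal{C}$ that has no
incoming edge from outside; each of its vertices lies on a cycle. By
(d), some type $\theta\in\mathcal{C}$ is demanded by a component $K$
that is a root or has a plug whose type is outside $\mathcal{C}$. By the
choice of $\mathcal{C}$, the component $K$ is used, so this demand is
matched by a plug $u$.

A simple cycle through $\theta$ gives distinct unused components
$K_1,\ldots,K_n$. The plug of $K_1$ has type $\theta$, each $K_i$ with
$i<n$ demands the type of the plug of $K_{i+1}$, and $K_n$ demands
$\theta$. Attach $K_1$ to $K$ in place of $u$, each $K_{i+1}$ to $K_i$,
and $u$ to $K_n$. This uses more components, a contradiction.

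So all components are used and all demands are matched, which defines a
plugging $f$. By (M2), (b) and induction from the leaves, the subtree of
each plug has the assigned type. By (M2) and (c), we obtain
$(\B,f)\models\psi$. \qed
\end{proof}

\begin{theorem}\label{thm:mso}
$\Mso$ is decidable, by a single algorithm, for all inputs such that
$\Twb$ has a positive answer. Consequently, the following are equivalent
for every SID $\Delta$ and predicate $\pr{A}$:
\begin{enumerate}
\item $\Mod$ has bounded treewidth,
\item the \MSO\ theory of $\Mod$ is decidable,
\item the \FO\ theory of $\Mod$ is decidable.
\end{enumerate}
\end{theorem}
\begin{proof}
By Thm.~\ref{thm:criterion}, there is no witness. By ($\ddagger$) and
Lemma~\ref{lem:count}, we must decide, for each $I$, whether some
derivation has a legal decoration and a consistent labelling. The plain
SID $\Gamma$ is a hyperedge replacement grammar that generates the
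elements, facts and disequalities of the derivations. Decorations and
labellings are tuples of sets of elements. By (M1) and (M3), legality
and points (a)--(d) are expressed by an \MSO\ formula over these sets.
Point (e) is a system of linear equations in their cardinalities. By
(M4), it remains to test whether a computable semilinear set contains a
solution of this system, which is decidable. This gives
(1)$\Rightarrow$(2). The implication (2)$\Rightarrow$(3) is trivial, and
(3)$\Rightarrow$(1) is Thm.~\ref{thm:fo}. \qed
\end{proof}

\section{Conclusions and Future Work}

An inductive predicate of \SLR\ has either a decidable \MSO\ theory or
an undecidable \FO\ theory, and telling the two cases apart is
\coNEXP-complete. For heaps, the dividing line is whether a loop can
create two connected dangling pointers. These results rest on one
criterion, stated in terms of cycles among predicates annotated with
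base tuples. Our complexity bounds assume a fixed signature, and we have
not determined the complexity when the arities of the relations are part
of the input. We also leave open the extension of Thm.~\ref{thm:mso} to
\MSO\ with modular counting.

\begin{thebibliography}{99}

\bibitem{ABIK22} E.~Ahrens, M.~Bozga, R.~Iosif, J.-P. Katoen. Reasoning
  about distributed reconfigurable systems. OOPSLA 2022.

\bibitem{BBI22} M.~Bozga, L.~Bueri, R.~Iosif. Decision problems in a
  logic for reasoning about reconfigurable distributed systems. IJCAR
  2022. arXiv:2202.09637.

\bibitem{BBIZ23} M.~Bozga, L.~Bueri, R.~Iosif, F.~Zuleger. The treewidth
  boundedness problem for an inductive separation logic of relations.
  arXiv:2310.09542.

\bibitem{BIZ25} M.~Bozga, R.~Iosif, F.~Zuleger. Iterating
  non-aggregative structure compositions. FSTTCS 2025. arXiv:2510.06019.

\bibitem{BFNG14} J.~Brotherston, C.~Fuhs, J.~A. Navarro P\'erez,
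  N.~Gorogiannis. A decision procedure for satisfiability in separation
  logic with inductive predicates. CSL-LICS 2014.

\bibitem{BIZ24} L.~Bueri, R.~Iosif, F.~Zuleger. Effective
  MSO-definability for tree-width bounded models of an inductive
  separation logic of relations. arXiv:2402.16150.

\bibitem{Cou90} B.~Courcelle. The monadic second-order logic of graphs
  I: Recognizable sets of finite graphs. Inf. Comput. 85, 1990.

\bibitem{CE12} B.~Courcelle, J.~Engelfriet. Graph Structure and Monadic
  Second-Order Logic. Cambridge University Press, 2012.

\bibitem{EIP22} M.~Echenim, R.~Iosif, N.~Peltier. Entailment is
  undecidable for symbolic heap separation logic formulae with
  non-established inductive rules. Inf. Process. Lett. 173, 2022.

\bibitem{Esp97} J.~Esparza. Petri nets, commutative context-free
  grammars, and basic parallel processes. Fundam. Inform. 31, 1997.

\bibitem{Fra82} P.~Frankl. An extremal problem for two families of sets.
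  European J. Combin. 3, 1982.

\bibitem{IRS13} R.~Iosif, A.~Rogalewicz, J.~Simacek. The tree width of
  separation logic with recursive definitions. CADE 2013.

\bibitem{IZ22} R.~Iosif, F.~Zuleger. On the expressiveness of a logic of
  separated relations. arXiv:2208.01520.

\bibitem{IZ23} R.~Iosif, F.~Zuleger. Expressiveness results for an
  inductive logic of separated relations. CONCUR 2023.

\bibitem{JKMNZ17} C.~Jansen, J.~Katelaan, C.~Matheja, T.~Noll,
  F.~Zuleger. Unified reasoning about robustness properties of
  symbolic-heap separation logic. ESOP 2017.

\bibitem{Mak04} J.~A. Makowsky. Algorithmic uses of the Feferman--Vaught
  theorem. Ann. Pure Appl. Logic 126, 2004.

\bibitem{Pap94} C.~H. Papadimitriou. Computational Complexity.
  Addison-Wesley, 1994.

\bibitem{PY86} C.~H. Papadimitriou, M.~Yannakakis. A note on succinct
  representations of graphs. Inf. Control 71, 1986.

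\bibitem{Rey02} J.~C. Reynolds. Separation logic: A logic for shared
  mutable data structures. LICS 2002.

\bibitem{See91} D.~Seese. The structure of the models of decidable
  monadic theories of graphs. Ann. Pure Appl. Logic 53, 1991.

\bibitem{Wil94} R.~Willard. Hereditary undecidability of some theories
  of finite structures. J. Symb. Logic 59, 1994.

\end{thebibliography}

\end{document}
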